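\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bPic}{\overline{\mathrm{Pic}}}
\newcommand{\bCH}{\overline{CH}_0}
\newcommand{\bG}{\overline{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{The Gysin kernel of a very general curve on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

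\begin{abstract}
Let $S$ be a smooth complex projective surface with $p_g>0$, and let $C$ be a
very general member of a very ample linear system $|L|$. The kernel of the
Gysin map $J(C)\to CH_0(S)$ is known to be countable.

We determine this kernel for every surface whose canonical map is a finite
morphism, under two explicit vanishing conditions on $L$ which hold for all
high powers of an ample line bundle. Up to torsion and classes coming from
$\Pic(S)$, it is generated by relations which involve at most two points of
$C$. We also find all linear dependences among these generators.

As a consequence, the kernel is exactly the torsion of $J(C)$ for a very
general surface of degree at least $6$ in $\PP^3$, while it has large positive
rank for every smooth double plane of general type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth connected projective surface over $\C$, $L$ a very ample
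line bundle on $S$, and $C\in |L|$ a smooth curve with Jacobian $J(C)$. The
\emph{Gysin kernel}
\[
G(C)=\ker\bigl(J(C)\to CH_0(S)\bigr)
\]
consists of the rational equivalences on $S$ between points of $C$, taken
modulo those which already hold on $C$.

Suppose that $p_g(S)>0$, so that $CH_0(S)$ is not representable \cite{Mum}.
Then $G(C)$ is countable when $C$ is very general. For this result and its
variants see Voisin \cite[Prop.~2.4]{V12}, Banerjee and Guletski\u{\i}
\cite{BG}, and Guletski\u{\i} and Zhang \cite[Thm.~B]{GZ}. The last two
authors also show that, for the generic member of a Lefschetz pencil, the
points of the kernel are algebraic over the field of definition of the curve
\cite[Thm.~C]{GZ}.

These results leave open the problem of identifying the countable group. Voisin
\cite{V94} proved that it is the torsion of $J(C)$ for a very general plane
section of a very general surface of large enough degree in $\PP^3$. Her
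argument uses infinitesimal invariants along the deformations of the surface,
so it does not apply to a prescribed $S$. We keep $S$ fixed, and impose on it
no genericity assumption.

There are three evident sources of elements in the kernel. The first is a line
bundle $M$ on $S$ with $L\cdot M=0$ in $CH_0(S)$. The second is a curve on $S$
all of whose points are rationally equivalent, that is, a constant cycle curve
\cite{Huy}. The third is a two-parameter family of pairs $(x,x')$ along which
the class of $x+x'$, or of $x-x'$, is constant, since $C$ contains finitely
many pairs from such a family.

Our main result \eqref{thm.main} says that nothing else occurs up to torsion,
and gives all linear dependences among the elements of the second and third
kind. (On an irregular surface the last two notions have to be taken modulo
$L\cdot\Pic(S)$.) It applies whenever $K_S$ is the sum of an effective divisor
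and an ample, globally generated divisor, and $L$ is positive enough in the
explicit sense of \eqref{hyp}. This covers all smooth complete intersections
of general type, all smooth double planes of general type, and all products of
two curves of genus at least $2$. Theorems \eqref{thm.P3} and
\eqref{thm.double} spell out the answer in two of these cases. We do not treat
the remaining surfaces with $p_g>0$, such as K3 surfaces.

The proof runs as follows. A divisor in the kernel is a multivalued function of
the equation $s\in V=H^0(S,L)$ of $C$, and so it spans a local system with
finite monodromy on an open subset of $V$. Mumford's theorem forces the abelian
integrals attached to this divisor to satisfy linear differential equations
with constant coefficients. After a Fourier transform, these equations show
that the local system is a constituent of
\[
s\longmapsto R\Gamma(\PP^2,s^*\mathcal P).
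\]
Here $f:S\to\PP^2$ is a finite map given by $2$-forms, and $\mathcal P$ is a
simple perverse sheaf on the vector bundle $f_*L$. Finiteness of the monodromy
then forces the support of $\mathcal P$ to have codimension two. This confines
the divisor to a finite set of points of $C$, on which the Galois action can be
computed.

Differential equations of this shape go back to Gelfand, Kapranov and
Zelevinsky \cite{GKZ}; see \cite{HLYZ} for integrals over chains. The use of the
Fourier transform in Lefschetz theory is due to Brylinski \cite{Bry}. The weight
argument in \eqref{prop.support} is of the kind applied to normal functions in
\cite{BFNP}, and \eqref{prop.swap} follows the method of Harris \cite{Har}.

Section \ref{sec.prel} fixes the hypotheses and states the results that we
quote. Section \ref{sec.main} contains the main theorems and deduces them from
three propositions. Two of these, which concern the Galois action, are proved in
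section \ref{sec.first}. The third, which rests on the Fourier transform,
occupies section \ref{sec.further}.

\section{Preliminaries}\label{sec.prel}

The material of this section is standard. We include short proofs where no
convenient reference is available.

\subsection{Definitions and Notation}
For an abelian group $G$, put $G_\Q=G\otimes\Q$. For a smooth curve $C\in|L|$,
put
\begin{align*}
\bCH(S)&=CH_0(S)_\Q/L\cdot \Pic(S)_\Q,\\
\bPic(C)&=\mathrm{coker}\bigl(\Pic(S)_\Q\to\Pic(C)_\Q\bigr),\\
\bG(C)&=\ker\bigl(\bPic(C)\to\bCH(S)\bigr).
\end{align*}
The class of a zero-cycle $z$ in $\bCH(S)$ is denoted by $[z]$.

\subsubsection{}\label{comparison}
Let $P$ be the kernel of $\Pic(S)_\Q\to CH_0(S)_\Q$, $M\mapsto L\cdot M$. The
definitions give an exact sequence
\[
P\longrightarrow G(C)_\Q\longrightarrow \bG(C)\longrightarrow 0 .
\]
Intersection with $L$ induces an isogeny $\Pic^0(S)\to\mathrm{Alb}(S)$, so $P$
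embeds in the orthogonal of $L$ in $NS(S)_\Q$. By Roitman's theorem \cite{Roi},
the torsion of $G(C)$ is the kernel of
$J(C)_{\mathrm{tors}}\to\mathrm{Alb}(S)$. The problem is therefore to compute
$\bG(C)$.

\subsection{The hypotheses}

\subsubsection{}\label{hyp}
Throughout the paper we assume that there is an ample, globally generated line
bundle $A$ on $S$ with the following properties:
\begin{enumerate}
\item[(H1)] there exists a non-zero $\omega_0\in H^0(S,K_S\otimes A^{-1})$;
\item[(H2)] $H^1(S,L\otimes A^{-9})=H^2(S,L\otimes A^{-10})=0$.
\end{enumerate}
If the canonical map is a finite morphism, then (H1) holds with $A$ the moving
part of $K_S$. Condition (H2) holds for every high power $L$ of an ample line
bundle.

\subsubsection{}\label{bundle}
Three general sections of $A$ define a finite flat map $f:S\to\PP^2$. Put
\[
W=\omega_0\cdot f^*H^0(\PP^2,\OO(1))\subseteq H^0(S,K_S),\qquad E=f_*L,\qquad
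V=H^0(S,L).
\]
We identify the vector bundle $E$ with its total space, and $s\in V$ with a map
$s:\PP^2\to E$. The curve $\{s=0\}\subset S$ is denoted by $C_s$. Let
$\ev:\PP^2\times V\to E$ be the evaluation, and let $\pi:E^*\to V^*$ be induced
by its transpose. A vector $v\in E_\mu$ is a section of $L$ on the scheme
$f^{-1}(\mu)$. The \emph{zeros} of $v$ are the points $x\in f^{-1}(\mu)$ with
$v(x)=0$.

\begin{lem}\label{lem.jets}
In the setting of \eqref{hyp} and \eqref{bundle}, the following hold.
\begin{enumerate}
\item For $\mu\neq\mu'$ in $\PP^2$, the map
$V\to E/\mathfrak m_\mu^8E\oplus E_{\mu'}$ is surjective.
\item The bundle $L$ is very ample. The map $\pi$ is proper, and embeds the
complement of the zero section as a closed subvariety of $V^*\setminus\{0\}$.
\item $H^1(\PP^2,E(-1))=0$, and $f_*(K_S\otimes L)$ is globally generated.
\item Fix a $7$-jet of a section of $E$ at $\mu$, and finitely many smooth
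locally closed subvarieties of $E$. A general $s\in V$ with this jet is
transversal to all of them on $\PP^2\setminus\{\mu\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By (H2), $E(-8)$ is $0$-regular in the sense of Castelnuovo and Mumford. Hence
$H^1(E(-1))=0$, and $E$ is a quotient of a sum of copies of $\OO(8)$. This gives
(1), which implies (2). It also shows that $L\otimes A^{-8}$ is globally
generated. So $L\otimes A^{-1}$ and $L\otimes A^{-2}$ are ample, and
$f_*(K_S\otimes L)$ is $0$-regular by Kodaira vanishing. This proves (3).

Let $\mathbb A\subset V$ be the affine space of sections with the jet in (4). By
(1), the evaluation $(\PP^2\setminus\{\mu\})\times\mathbb A\to E$ is smooth, so
(4) follows from generic smoothness.
\end{proof}

\subsection{The generic curve}

\subsubsection{}\label{generic}
Fix a countable algebraically closed field $k\subset\C$ over which $S$, $L$, $f$
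and $\omega_0$ are defined. A member of $|L|$ is \emph{very general} if it lies
on no proper subvariety of $|L|$ defined over $k$.

Let $\Omega$ be an algebraic closure of $\C(|L|)$, and put
$\Gal=\Gal(\Omega/\C(|L|))$. A very general member of $|L|$ embeds $k(|L|)$ in
$\C$. Then $\C$ and $\Omega$ are algebraically closed extensions of $k(|L|)$ of
the same transcendence degree, so they are isomorphic. Such an isomorphism
carries $S$ with the very general curve to $S_\Omega$ with the geometric generic
curve. In all proofs, $C$ will therefore denote the geometric generic curve, and
Chow groups and Picard groups will be taken over $\Omega$.

The group $\bPic(C)$ injects into its analogue over any algebraically closed
extension of $\Omega$, since a non-empty fibre of the map of Picard schemes has
an $\Omega$-point.

\subsubsection{Mumford's theorem}\label{mumford}
Let $k'$ be $k$ or $\C$, and let $\omega$ be a regular $2$-form on $S$ defined
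over $k'$. For a zero-cycle $z=\sum n_ix_i$ on $S_\Omega$, put
\[
\delta_\omega(z)=\sum n_i\,x_i^*\omega\in\Omega^2_{\Omega/k'} .
\]
This form depends only on the rational equivalence class of $z$ \cite{Mum}. It
vanishes if $z$ is supported on a curve defined over $k'$, hence on
$L\cdot\Pic(S_\Omega)$. Thus $[z]=0$ implies $\delta_\omega(z)=0$.

\begin{lem}\label{lem.pic}
Let $K'\supseteq\C$ be a field, $\mathbb A\subseteq V_{K'}$ an affine subspace,
and $F\subset S_{K'}$ a finite closed subset. Assume that the generic member $C'$
of $\mathbb A$ is smooth, and that the equation $s(y)=0$ defines a hyperplane of
$\mathbb A$ for every geometric point $y\notin F$. Then $\Pic(C')$ is generated
by $\Pic(S_{K'})$ and by the points of $C'$ lying over $F$.

In particular, a $\Gal$-invariant divisor on $C$ is zero in $\bPic(C)$.
\end{lem}
\begin{proof}
The variety $\{(y,s): y\notin F,\ s(y)=0\}$ is an affine bundle over
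$S_{K'}\setminus F$, so its Picard group is a quotient of $\Pic(S_{K'})$. This
group surjects onto the Picard group of the generic fibre over $\mathbb A$, which
is $C'\setminus F$. For the last assertion take $K'=\C$, $\mathbb A=V$ and
$F=\emptyset$.
\end{proof}

\subsection{Normal functions}

\subsubsection{}\label{vanishing}
Over the open set of $s\in V$ with $C_s$ smooth, let $B$ be the quotient of the
relative Jacobian by the image of $\Pic^0(S)$. Let $\mathbb H$ be the local
system with stalks $H_1(B_s,\Q)$. The holomorphic $1$-forms on $B_s$ are the
residues
\[
r_s(\eta)=\mathrm{Res}_{C_s}(\eta/s),\qquad \eta\in H^0(S,K_S\otimes L).
\]
In particular $\mathbb H\neq0$. Its dual is the vanishing cohomology of $C_s$. By
Picard--Lefschetz theory \cite[Ch.~3]{V03}, $\mathbb H_\C$ is irreducible and has
no non-zero vector with finite monodromy orbit.

\subsubsection{}\label{extension}
Let $M$ be a finite dimensional, $\Gal$-stable space of $\Q$-divisors of degree
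zero on $C$. The supports of these divisors spread out to a finite \'etale cover
of the complement $V^\circ\subset V$ of a conical hypersurface, over which $C_s$
is smooth. We regard $M$ as a local system on $V^\circ$. It has finite monodromy
and is pulled back from $|L|$.

Consider the $1$-chains on $C_s$ with boundary in $M$, modulo the closed chains
which vanish in $H_1(B_s,\Q)$. They form a local system $\mathbb M$, which is an
extension of $M$ by $\mathbb H$. An irreducible subrepresentation
$\Lambda\subseteq M_\C$ gives by pull-back an extension
\begin{equation}\label{eq.ext}
0\longrightarrow\mathbb H_\C\longrightarrow\mathbb M_\Lambda\longrightarrow
\Lambda\longrightarrow0 .
\end{equation}

\begin{lem}\label{lem.kernel}
If \eqref{eq.ext} splits, then $\Lambda$ maps to zero in $\bPic(C)\otimes\C$.
\end{lem}
\begin{proof}
Let $T\to V^\circ$ be a connected finite \'etale cover which trivializes $M$. On
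$T$, the class of \eqref{eq.ext} is, up to sign, the composite
\[
\Lambda\longrightarrow B(T)\otimes\C\longrightarrow H^1(T,\mathbb H_\C),
\]
where the second map comes from the exponential sequence of $B$. It suffices to
show that this map is injective before tensoring with $\C$.

A section $\nu$ with trivial integral class is the exponential of a holomorphic
section $e$ of $\mathrm{Lie}\,B$. Then $\exp(e/n)$ is a section of the finite
\'etale cover $[n]^{-1}(\nu)\to T$, hence is algebraic. So $\nu$ is divisible by
every $n$. By \eqref{vanishing}, $B_T$ has no constant part. Hence $B(T)$ is
finitely generated by the Lang--N\'eron theorem \cite{LN}, and $\nu=0$.
\end{proof}

\subsection{The Fourier transform}
Sheaves have complex coefficients, and $IC$ denotes the intermediate extension
\cite{BBD}. The \emph{constituents} of a constructible complex are the simple
subquotients of its perverse cohomology sheaves. A complex on a vector bundle is
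\emph{monodromic} if its cohomology is locally constant on the $\C^*$-orbits. For
the next three facts see \cite[\S\S6--7]{Bry} and \cite[\S3.7 and \S10.3]{KS}.

\subsubsection{}\label{fourier1}
The Fourier transform $\mathcal P\mapsto\widehat{\mathcal P}$ is an equivalence
between monodromic complexes on a vector bundle and on its dual. It preserves
perversity and $\C^*$-equivariance, and commutes with base change. Up to a shift,
it takes the constant sheaf on a subbundle to the constant sheaf on the
annihilator.

\subsubsection{}\label{fourier2}
Let $X$ be smooth and projective, let $\ev:X\times V\to E'$ be a surjection of
vector bundles, and let $\pi':E'^*\to V^*$ be induced by its transpose. For a
monodromic complex $\mathcal P$ on $E'$, put
$\Psi(\mathcal P)=R\mathrm{pr}_{V*}\ev^*\mathcal P$. Then, up to a shift,
\[
\widehat{\Psi(\mathcal P)}\cong R\pi'_*\widehat{\mathcal P}.
\]

\subsubsection{}\label{fourier3}
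Let $N$ be the regular holonomic module over the Weyl algebra of $V$ which
corresponds to a monodromic perverse sheaf $\mathcal G$. Then
$\widehat{\mathcal G}$ corresponds to the Fourier transform of $N$. In
particular, the support of $\widehat{\mathcal G}$ is the support of $N$ as a
module over the ring $\Sym\,V=\OO(V^*)$ of operators with constant coefficients.

\subsection{Vanishing cycles}
We write $\Phi_g$ for the vanishing cycles of a function $g$.

\subsubsection{}\label{ts}
Let $\mathcal Q$ be a constructible complex on a disc with coordinate $w$, and let
$h$ be a holomorphic germ on $(\C^2,0)$ with $h(0)=0$. The Sebastiani--Thom
theorem, in the form due to Massey \cite{Mas}, gives up to a shift an isomorphism
\[
\Phi_{w+h}(\mathcal Q\boxtimes\C)_0\cong\Phi_w(\mathcal Q)_0\otimes\Phi_h(\C)_0
\]
which is compatible with the monodromies.

\subsubsection{}\label{jordan}
Suppose that $h$ is convenient and non-degenerate for its Newton polygon, and let
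$\zeta\neq1$. In the monodromy of $\Phi_h(\C)_0$, the number of Jordan blocks of
size two with eigenvalue $\zeta$ is the number of vertices $(i,j)$ of the polygon
with $i,j>0$ and $\zeta^{\gcd(i,j)}=1$ \cite{MT}. We apply this to
\[
h=b_1^7+b_1^3b_2^3+b_2^7+(\text{terms of degree at least }8).
\]
Its monodromy has a block of size two for each primitive cube root of unity.

\section{The Gysin kernel}\label{sec.main}

\subsection{Relations of length at most two}

\begin{defi}\label{def.special}
An irreducible curve $\Gamma\subset S$ is \emph{special} if $[x]=0$ for all
$x\in\Gamma$.

A \emph{special correspondence} of sign $\epsilon=\pm1$ is an irreducible surface
$R\subset S\times S$, different from the diagonal and dominating both factors,
such that $[x]+\epsilon[x']=0$ for all $(x,x')\in R$. We write $R(C)$ for the set
of $(x,x')\in R$ with $x,x'\in C$ and $x\neq x'$.
\end{defi}

\begin{rmk}\label{rmk.ccc}
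If $H^1(S,\OO_S)=0$, the special curves are the constant cycle curves. Indeed, a
point of a constant cycle curve $\Gamma$ is a rational multiple of $L\cdot\Gamma$
in $CH_0(S)_\Q$. Conversely, $L\cdot\Pic(S)_\Q$ is countable and $CH_0(S)$ is
torsion free \cite{Roi}. So uncountably many points of a special curve are
rationally equivalent. Since a rational equivalence class of points is a
countable union of closed sets \cite{Mum}, it contains the whole curve.
\end{rmk}

\begin{lem}\label{lem.special}
We work over $\Omega$, as in \eqref{generic}.
\begin{enumerate}
\item Special curves are defined over $k$. If $x\in S(\Omega)\setminus S(k)$ and
$[x]=0$, then $x$ lies on a special curve.
\item Every special correspondence is a component of $S\times_{\PP^2}S$, and its
general pair has a single image under the canonical map.
\item Let $(x,x')$ be a $k$-generic point of a component $R$ of
$S\times_{\PP^2}S$ other than the diagonal. Suppose that $a[x]+b[x']=0$ with
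$(a,b)\in\Q^2\setminus\{0\}$. Then $b=\epsilon a$ with $\epsilon=\pm1$, and $R$ is
special of sign $\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q\subseteq S^n$ be irreducible and defined over $k$. If a relation
$\sum a_i[x_i]=0$ holds at one $k$-generic point of $Q$, then it holds at all
points of $Q$. Indeed, the $k$-generic points are conjugate under
$\mathrm{Aut}(\Omega/k)$. Moreover, since $k$ is countable, every point of a
resolution of $Q_\Omega$ is rationally equivalent to a combination of $k$-generic
points.

(1) By \eqref{mumford}, a $k$-generic point of $S$ has non-zero class. A curve
which is not defined over $k$ contains such a point, so it is not special. For
the same reason, the closure of $x$ over $k$ is a curve. It is special by the
first paragraph.

(2) Let $p_1,p_2:R\to S$ be the projections. By \eqref{mumford} we have
$p_1^*\omega=-\epsilon\,p_2^*\omega$ for every regular $2$-form $\omega$. Taking
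ratios of such forms gives both assertions.

(3) By \eqref{mumford}, $a\,p_1^*\omega=-b\,p_2^*\omega$ on $R$ for
$\omega\in W$. Integrating $\omega\wedge\overline\omega$ over $R(\C)$ gives
$a^2\deg p_1=b^2\deg p_2$. The two degrees agree because $fp_1=fp_2$. So $b=\pm a$,
and the first paragraph applies.
\end{proof}

\subsection{Packets}\label{ss.packets}
For an irreducible curve $\Gamma\subset S$, let $Z_\Gamma\subset E$ be the set of
vectors with a zero on $\Gamma$. For a component $R$ of $S\times_{\PP^2}S$ other
than the diagonal, let $Z_R\subset E$ be the closure of the set of vectors with
two zeros $x\neq x'$ such that $(x,x')\in R$. These are irreducible cones of
codimension two in $E$.

\begin{defi}\label{def.packet}
An irreducible closed cone $Z\subset E$ of codimension two, defined over $\C$, is
\emph{admissible} if it dominates $\PP^2$ or is of the form $Z_\Gamma$.

Let $s$ be an equation of the generic curve $C$, and let $\mu\in\PP^2(\Omega)$
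satisfy $s(\mu)\in Z$. A \emph{packet} of $Z$ over $\mu$ is a non-empty ordered
tuple $q$ which lists the points of $C\cap f^{-1}(\mu)$.
\end{defi}

\subsubsection{}\label{packets}
The variety $\ev^{-1}(Z)$ is an affine bundle over $Z$, so it is irreducible of
dimension $\dim V$. Hence $Z$ has finitely many packets, and $s(\mu)$ lies in no
smaller cone defined over $\C$. The vectors with three zeros have codimension at
least three in $E$. The closure of the set of vectors with two zeros is the union
of the $Z_R$. So a packet has one or two points, and in the second case it is a
generic point of some $R$.

The sets $C\cap\Gamma$ and $R(C)$ are $\Gal$-orbits of packets of $Z_\Gamma$ and
$Z_R$, because the corresponding incidence varieties are irreducible.

\subsection{Main results}

\begin{thm}\label{thm.main}
Assume \eqref{hyp}, and let $C\in|L|$ be very general. Let $\mathcal S(C)$ be the
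space of $\Q$-divisors on $C$ spanned by
\begin{enumerate}
\item the points $x\in C\cap\Gamma$, where $\Gamma$ is a special curve;
\item the divisors $x+\epsilon x'$ with $(x,x')\in R(C)$, where $R$ is a special
correspondence of sign $\epsilon$.
\end{enumerate}
Then $\mathcal S(C)\to\bG(C)$ is surjective. Its kernel is spanned by the sums
\[
\sum_{x\in C\cap\Gamma}x\qquad\text{and}\qquad
\sum_{(x,x')\in R(C)}(x+\epsilon x').
\]
\end{thm}
\begin{proof}
We pass to the generic curve \eqref{generic}. By \eqref{lem.special} and
\eqref{packets}, $\mathcal S(C)$ is $\Gal$-stable, and its invariant part is
spanned by the displayed sums. Invariant divisors vanish in $\bPic(C)$ by
\eqref{lem.pic}. So we may always subtract from a divisor the average of its
conjugates.

Let $z$ be a $\Q$-divisor with average zero which is supported on packets. For a
packet $q=(x_i)$, let $c(q)$ be the vector of coefficients of $z$ at the points
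$x_i$. For a vector $e=(e_i)$, put $e\cdot q=\sum e_ix_i$. Fix a $\Gal$-orbit $O$
of packets. The vectors $c(q)$, $q\in O$, have sum zero, and by \eqref{prop.swap}
the packets of $O$ do not all lie over one point. Hence each $c(q)$ is a linear
combination of differences
\[
e=c(q_1)-c(q_2),\qquad q_1,q_2\in O\ \text{over distinct points of }\PP^2 .
\]
For each such difference, \eqref{prop.swap} provides $\tau\in\Gal$ with
\begin{equation}\label{eq.swap}
z-\tau z=e\cdot q_1-e\cdot q_2 .
\end{equation}

\emph{Surjectivity.} By \eqref{comparison}, a class in $\bG(C)$ has a multiple
which is represented by a divisor rationally equivalent to zero on $S_\Omega$. By
\eqref{mumford} and \eqref{prop.packets}, the class is therefore represented by
some $z$ as above.

Since $[z]=[\tau z]=0$, equation \eqref{eq.swap} gives $[e\cdot q_1]=[e\cdot q_2]$.
By the transitivity in \eqref{prop.swap}, the class $[e\cdot q]$ is the same for
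all $q\in O$. The divisor $\sum_{q\in O}e\cdot q$ is invariant, so its class is
zero. Hence $[e\cdot q]=0$ for every difference $e$, and so $[c(q)\cdot q]=0$ for
every packet $q$. By \eqref{packets} and \eqref{lem.special},
$c(q)\cdot q\in\mathcal S(C)$. As $z$ is a sum of such divisors,
$z\in\mathcal S(C)$.

\emph{The kernel.} Let $z\in\mathcal S(C)$ have average zero, and suppose that it
is the restriction of $M\in\Pic(S_\Omega)_\Q$. If $z\neq0$, one of the differences
$e$ is non-zero. The group $\Gal$ acts trivially on $NS(S_\Omega)$, so
$M-\tau M\in\Pic^0(S_\Omega)_\Q$. By \eqref{eq.swap}, $e\cdot q_1-e\cdot q_2$
vanishes in $B(\Omega)_\Q$. This contradicts \eqref{prop.nontorsion}.
\end{proof}

\begin{thm}\label{thm.P3}
Let $S\subset\PP^3$ be a smooth surface of degree $d\geq5$. Let $C$ be a very
general section of $S$ by a surface of degree $m\geq d+7$. Then
\[
\bG(C)\cong\bigoplus_\Gamma\Q^{\,m\deg\Gamma-1},
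\]
where $\Gamma$ runs over the irreducible constant cycle curves of $S$. If $d\geq6$
and $S$ is very general, then $G(C)=J(C)_{\mathrm{tors}}$.
\end{thm}
\begin{proof}
The hypotheses \eqref{hyp} hold with $A=\OO_S(1)$. The canonical map is an
embedding, so by \eqref{lem.special} there are no special correspondences. The
first assertion now follows from \eqref{thm.main} and \eqref{rmk.ccc}.

On a very general surface of degree $d\geq6$, no two distinct points are rationally
equivalent \cite{V94}, \cite{CLS}. Moreover $\Pic(S)=\mathbb Z$ by the
Noether--Lefschetz theorem. So $\bG(C)=0$ and $P=0$, and \eqref{comparison} gives
the second assertion.
\end{proof}

\begin{thm}\label{thm.double}
Let $f:S\to\PP^2$ be a double cover branched along a smooth curve of degree
$2d\geq8$. Let $C\in|f^*\OO(m)|$ be very general, with $m\geq d+8$. Then
\[
\bG(C)\cong\Q^{\,m(m-d)-1}\oplus\bigoplus_\Gamma\Q^{\,C\cdot\Gamma-1},
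\]
where $\Gamma$ runs over the irreducible constant cycle curves of $S$.
\end{thm}
\begin{proof}
Here $K_S=f^*\OO(d-3)$ and $E=\OO(m)\oplus\OO(m-d)$, so \eqref{hyp} holds with
$A=f^*\OO(1)$. By \eqref{lem.special}, the only possible special correspondence is
the graph $R$ of the involution. It is special of sign $+1$, since a fibre of $f$
has class $A^2=\frac1mL\cdot A$. The unordered pairs in $R(C)$ correspond to the
$m(m-d)$ points at which a general section of $E$ vanishes. Now apply
\eqref{thm.main} and \eqref{rmk.ccc}.
\end{proof}

\section{First reductions}\label{sec.first}

\subsection{The Galois action on packets}

\begin{prop}\label{prop.swap}
Fix finitely many admissible cones, and let $O$ be a $\Gal$-orbit of packets of one
of them. The set of pairs $(q_1,q_2)\in O\times O$ lying over distinct points
$\mu_1,\mu_2$ is non-empty, and $\Gal$ acts transitively on it. For each such pair,
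some $\tau\in\Gal$ exchanges $q_1$ and $q_2$ and fixes every packet of the given
cones which lies over a point other than $\mu_1,\mu_2$.
\end{prop}
\begin{proof}
Let $Z$ be the cone of $O$. Over a smooth dense open cone $Z^\circ\subseteq Z$, the
orderings of the zeros form a finite \'etale cover. Let $\widetilde Z$ be the
component of this cover which corresponds to $O$. Consider the triples
$(s,\tilde v_1,\tilde v_2)\in V\times\widetilde Z^2$ such that $s$ passes through the
underlying vectors $v_1$ and $v_2$, and these lie in distinct fibres of $E$. By
\ref{lem.jets}(1), the triples form an affine bundle over an open subset of
$\widetilde Z^2$. This variety is irreducible, which gives the transitivity. It
remains to construct one pair and one $\tau$.

Let $v_0\in Z$ be general, lying over $\mu_0$, and write $Z=\{g_1=g_2=0\}$ near
$v_0$. Choose coordinates $b_1,b_2$ centred at $\mu_0$. If $Z$ dominates $\PP^2$,
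then $(g_1,g_2)$ is a submersion on the fibre $E_{\mu_0}$ at $v_0$. If $Z=Z_\Gamma$,
we can arrange that $g_1=b_1$ and that $g_2$ is a submersion on the fibre. In either
case, \eqref{lem.jets} gives $s\in V$ with $s(\mu_0)=v_0$ and
\[
(g_1,g_2)\circ s\equiv(b_1,b_2^2)\pmod{\mathfrak m_{\mu_0}^3}.
\]
By \ref{lem.jets}(4) we may also assume that, away from $\mu_0$, the section $s$
meets each of the given cones transversally, and only at points near which the
zeros form an \'etale cover.

Consider $s+tu$ for a general $u\in V$ and small $t$. Near $\mu_0$, the pairs $(b,t)$
with $(s+tu)(b)\in Z$ form a smooth curve with parameter $b_2$, on which $t$ vanishes
to order exactly two. This curve lifts to $\widetilde Z$. So the loop around $t=0$
exchanges two packets of $O$. The packets over all other points depend
holomorphically on $t$, and are fixed.
\end{proof}

\subsection{Elements of infinite order}

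\begin{prop}\label{prop.nontorsion}
Let $q_1,q_2$ be conjugate packets of $Z_\Gamma$ or of $Z_R$ which lie over distinct
points, and let $e$ be a non-zero rational vector. Then $e\cdot q_1-e\cdot q_2$ is
non-zero in $B(\Omega)_\Q$.
\end{prop}
\begin{proof}
In the first case let $Q=\Gamma$. In the second, let $Q$ be the complement of the
diagonal in the component of $S\times_{\PP^2}S$ which contains $q_1$. Consider the
triples $(s,p_1,p_2)\in V\times Q^2$ such that $C_s$ is smooth and contains the
points of $p_1$ and $p_2$, and these lie in distinct fibres of $f$. By
\ref{lem.jets}(1) they form an irreducible variety. Suppose that the assertion
fails. After multiplying $e$ by an integer, we then have $e\cdot p_1-e\cdot p_2=0$ in
$B_s$ for all these triples.

Choose an arc $p(t)=(x_i(t))$ in $Q$ with all $x_i'(0)\neq0$. By \ref{lem.jets}(1)
and Bertini's theorem, there is a smooth curve $C_{s(0)}$ which contains the points
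$x_i(0)$ and is tangent to the vectors $x_i'(0)$. These linear conditions on $s(0)$
are independent. So $s(0)$ extends to an arc $s(t)$ such that $C_{s(t)}$ contains
the points $x_i(0)$ and $x_i(t)$. For small $t\neq0$ and all
$\eta\in H^0(S,K_S\otimes L)$, we obtain
\[
\sum_ie_i\int_{x_i(0)}^{x_i(t)}r_{s(t)}(\eta)=0,
\]
where the integrals are taken along short paths. Dividing by $t$ and letting $t\to0$
gives $\sum_i e_i\,r_{s(0)}(\eta)(x_i'(0))=0$. But by \ref{lem.jets}(3), the values
of $\eta$ at the points $x_i(0)$ can be prescribed arbitrarily. Hence $e=0$, a
contradiction.
\end{proof}

\section{Further reductions}\label{sec.further}

\subsection{Differential equations}

\subsubsection{}\label{setting}
We use the notation of \eqref{extension}, and make three assumptions until the end of
\S\ref{ss.codim}:
\begin{enumerate}
\item $\delta_\omega(z)=0$ in $\Omega^2_{\Omega/\C}$ for all $z\in M$ and
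$\omega\in W$;
\item the irreducible representation $\Lambda\subseteq M_\C$ is non-trivial;
\item the extension \eqref{eq.ext} does not split.
\end{enumerate}
Let $\mathcal G=IC(\Lambda^\vee)$ and $\mathcal H=IC(\mathbb H_\C^\vee)$. These are
simple, non-constant, $\C^*$-equivariant perverse sheaves on $V$. Let
$Y\subseteq V^*$ be the support of $\widehat{\mathcal G}$. By \eqref{fourier1}, it is
an irreducible cone different from $\{0\}$.

\subsubsection{}\label{ideal}
Let $\mathcal R$ be the kernel of the multiplication
$W\otimes V\to H^0(S,K_S\otimes L)$. Let $\mathfrak a\subseteq\Sym\,V$ be the
annihilator of the graded module
\[
(W\otimes\Sym\,V)/\mathcal R\cdot\Sym\,V .
\]
For a local section $\gamma$ of $\mathbb M_\Lambda$ and
$\eta\in H^0(S,K_S\otimes L)$, consider the holomorphic function
\[
I_\gamma(\eta):s\longmapsto\int_\gamma r_s(\eta).
\]

\begin{lem}\label{lem.pde}
For $\omega\in W$ and $u\in V$, the function $I_\gamma(\omega u)$ is annihilated by
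the differential operators in $\mathfrak a$.
\end{lem}
\begin{proof}
Let $U\subset V^\circ$ be a small ball. On $U$, the chain $\gamma$ is a linear
combination of smooth families of paths $g:U\times[0,1]\to S$ with $g(s,t)\in C_s$.
Integrating $g^*\omega$ over $[0,1]$ and summing, we obtain a $1$-form $\theta_\omega$
on $U$. Since $\omega$ is closed, the homotopy formula and \ref{setting}(1) give
\[
d\theta_\omega=\delta_\omega(\partial\gamma)=0 .
\]

We compute $\theta_\omega$ at $s$ in the direction $u$. Choose a local trivialization
of $L$ and coordinates $(x,y)$ on $S$ in which $s=y$. Write $\omega=a\,dy\wedge dx$, so
that $r_s(\omega u)=au\,dx$. Differentiating the identity $s(g(s,t))=0$ gives
$dy(\partial_tg)=0$ and $dy(\partial_ug)=-u$. Hence
\[
\omega(\partial_tg,\partial_ug)=au\,dx(\partial_tg),
\]
and so $\theta_\omega(u)=I_\gamma(\omega u)$.

It follows that there are holomorphic functions $F_\omega$ on $U$, linear in $\omega$,
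with $\partial_uF_\omega=I_\gamma(\omega u)$. The $\Sym\,V$-linear map
$W\otimes\Sym\,V\to\OO(U)$ which sends $\omega$ to $F_\omega$ vanishes on
$\mathcal R$. So $\mathfrak a$ annihilates the functions $F_\omega$, and hence also
their derivatives.
\end{proof}

\begin{lem}\label{lem.zeroset}
The zero set of $\mathfrak a$ is contained in $\pi(E^*)$.
\end{lem}
\begin{proof}
Let $\lambda\in V^*$ lie in the zero set. The module in \eqref{ideal} has a non-zero
fibre at $\lambda$, so there is a non-zero $\mu\in W^*$ such that $\mu\otimes\lambda$
vanishes on $\mathcal R$. Regard $\mu$ as a point of $\PP^2$, and choose linear forms
$\ell_0,\ell_1,\ell_2$ for which $\mu=(1:0:0)$.

Let $u\in V$ satisfy $u(\mu)=0$. The Koszul complex of $\ell_1,\ell_2$ and the vanishing
of $H^1(E(-1))$ give $u_1,u_2\in V$ with $\ell_0u=\ell_1u_1+\ell_2u_2$. Applying
$\mu\otimes\lambda$ to this relation yields $\lambda(u)=0$. So $\lambda$ factors through
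$E_\mu$.
\end{proof}

\begin{prop}\label{prop.scroll}
The cone $Y$ is contained in $\pi(E^*)$.
\end{prop}
\begin{proof}
Let $N$ be the module of sections over $V^\circ$ of the regular algebraic connection
attached to $\mathbb M_\Lambda^\vee$ \cite{Del}. It is a regular holonomic module over
the Weyl algebra of $V$. Let $N'\subseteq N$ consist of the elements annihilated by a
power of $\mathfrak a$. This is a submodule, because
$[\mathfrak a^{n+1},\ell]\subseteq\mathfrak a^n$ for every linear function $\ell$ on $V$.

Choose non-zero $\omega\in W$ and $u\in V$. The relative $1$-form $r_s(\omega u)$ has a
class in the algebraic de Rham cohomology of $C_s$ relative to the support of $M$. The
Gauss--Manin connection is regular \cite{Del}, so this class defines an element
$\sigma\in N$. Its pairing with $\gamma$ is $I_\gamma(\omega u)$. By \eqref{lem.pde},
$\sigma\in N'$.

The restriction of $N'$ to $V^\circ$ corresponds to a local subsystem of
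$\mathbb M_\Lambda^\vee$. The form $r_s(\omega u)$ has a non-zero period for general $s$,
so this subsystem surjects onto the irreducible quotient $\mathbb H_\C^\vee$. Since
\eqref{eq.ext} does not split, it also contains $\Lambda^\vee$. Hence the module of
$\mathcal G$ is a subquotient of $N'$, and each of its elements is annihilated by a power
of $\mathfrak a$. We conclude by \eqref{fourier3} and \eqref{lem.zeroset}.
\end{proof}

\subsection{The position of the support}
Let $\Sigma\subset V^*$ be the affine cone over $S$.

\begin{prop}\label{prop.support}
Either $Y\subseteq\Sigma$ or $\Sigma\subseteq Y$.
\end{prop}
\begin{proof}
First we extend the dual of \eqref{eq.ext} to $V$. Up to a shift, $\mathbb M^\vee$
underlies a mixed Hodge module on $V^\circ$ with two consecutive weights $w$ and $w+1$.
The intermediate extension preserves upper and lower bounds on weights, and pure Hodge
modules are semisimple \cite{Sai}. So $IC(\mathbb M^\vee)$ has a semisimple subobject of
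weight $w$ with semisimple quotient of weight $w+1$. It has no non-zero subobject or
quotient supported outside $V^\circ$. Hence these two pieces are $IC(M^\vee)$ and
$IC(\mathbb H^\vee)$. Extending scalars and pushing out along
$M_\C^\vee\to\Lambda^\vee$, we obtain an exact sequence
\[
0\longrightarrow\mathcal G\longrightarrow\mathcal N\longrightarrow\mathcal H
\longrightarrow0 ,
\]
which does not split by \ref{setting}(3).

Next, $\widehat{\mathcal H}=IC(\Sigma)$. To see this, apply \eqref{fourier2} to $X=S$,
$E'=L$ and the constant sheaf $\mathcal P$ on the zero section. The only constituent of
$R\pi'_*\widehat{\mathcal P}$ which is not supported at the origin is $IC(\Sigma)$. The
complex $\Psi(\mathcal P)$ has stalks $R\Gamma(C_s,\C)$, so $\mathcal H$ is one of its
non-constant constituents.

Neither constituent of $\widehat{\mathcal N}$ is supported at the origin. So
$\widehat{\mathcal N}$ is the intermediate extension of its restriction to
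$V^*\setminus\{0\}$, and this restriction is a non-split extension. Let $i$ be the
inclusion of the smooth threefold $\Sigma\setminus\{0\}$. We have shown that
\[
\Hom\bigl(\C[3],\,i^!\widehat{\mathcal G}[1]\bigr)\neq0 .
\]
Suppose that $Y\not\subseteq\Sigma$. Since $\widehat{\mathcal G}$ is simple,
$i^!\widehat{\mathcal G}$ then lies in perverse degrees at least $1$. So the simple
perverse sheaf $\C[3]$ embeds in ${}^pH^1(i^!\widehat{\mathcal G})$. The latter is
supported on $Y$, and hence $\Sigma\subseteq Y$.
\end{proof}

\subsection{Finite monodromy}\label{ss.codim}

\subsubsection{}\label{sheafP}
By \eqref{prop.scroll} and \ref{lem.jets}(2), the restriction of $\widehat{\mathcal G}$ to
$V^*\setminus\{0\}$ is a simple perverse sheaf on the complement of the zero section of
$E^*$. Its intermediate extension to $E^*$ has the form $\widehat{\mathcal P}$, for a simple
$\C^*$-equivariant perverse sheaf $\mathcal P$ on $E$. Let $Z\subseteq E$ be the support of
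$\mathcal P$, an irreducible cone.

The complexes $R\pi_*\widehat{\mathcal P}$ and $\widehat{\mathcal G}$ agree outside the
origin. By \eqref{fourier2}, $\mathcal G$ occurs once as a constituent of
$\Psi(\mathcal P)$, and all other constituents are constant. Since $\Lambda$ has finite
monodromy, we get the following property:

\subsubsection{}\label{noblock}
The monodromy of $\Psi(\mathcal P)$ along a loop in $V^\circ$ has no Jordan block of size
greater than one with eigenvalue different from $1$.

\begin{lem}\label{lem.divisor}
Let $D\subset E$ be an irreducible divisor which dominates $\PP^2$. Then $\mathcal P$ is
locally constant near a general point of $D$.
\end{lem}
\begin{proof}
Let $v_0\in D$ be general, lying over $\mu_0$, and let $g$ be a local equation of $D$. Then
$g$ is a submersion on the fibre $E_{\mu_0}$ at $v_0$. Near $v_0$, the sheaf $\mathcal P$ is
a shift of $g^*\mathcal Q$, for a perverse sheaf $\mathcal Q$ on a disc with coordinate $w$
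which is locally constant outside $0$. We must show that $\Phi_w(\mathcal Q)_0=0$.

By \eqref{lem.jets}, there is $s\in V$ with $s(\mu_0)=v_0$ and $g\circ s=-h$, where $h$ is a
germ as in \eqref{jordan}. We may assume that, away from $\mu_0$, the section $s$ is
transversal to a Whitney stratification adapted to $\mathcal P$. Take a general $u\in V$ and
a small disc $\Delta$ with coordinate $t$. Then $s+tu\in V^\circ$ for $t\neq0$. Let
$\mathcal K$ be the pull-back of $\mathcal P$ by the map
\[
\PP^2\times\Delta\longrightarrow E,\qquad (b,t)\longmapsto s(b)+tu(b).
\]
By transversality, $\Phi_t(\mathcal K)$ is supported at $\mu_0$. By proper base change, its
stalk there is $\Phi_t(\Psi(\mathcal P)|_\Delta)$.

Since $u$ is general, $b_1$, $b_2$ and $w=g(s(b)+tu(b))$ are coordinates near $(\mu_0,0)$.
In these coordinates $\mathcal K$ is a shift of $\mathcal Q\boxtimes\C$, and $t$ is a unit
multiple of $w+h$. Multiplication by a unit changes neither the local vanishing cycles nor
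their monodromy. So \eqref{ts} gives, up to a shift,
\[
\Phi_t\bigl(\Psi(\mathcal P)|_\Delta\bigr)\cong\Phi_w(\mathcal Q)_0\otimes\Phi_h(\C)_0 .
\]

Suppose that $\Phi_w(\mathcal Q)_0\neq0$, and let $\alpha$ be an eigenvalue of its monodromy.
Choose a primitive cube root of unity $\zeta$ with $\alpha\zeta\neq1$. By \eqref{jordan}, the
monodromy of the tensor product is not semisimple on the generalized eigenspace of
$\alpha\zeta$. Vanishing cycles and nearby cycles agree for eigenvalues different from $1$,
so this contradicts \eqref{noblock}.
\end{proof}

\begin{prop}\label{prop.admissible}
The cone $Z$ is admissible \eqref{def.packet}.
\end{prop}
\begin{proof}
A general section of $E$ misses any given subvariety of codimension at least three. Since
$\Psi(\mathcal P)$ has a non-zero general stalk, $Z$ has codimension at most two. By
\eqref{prop.support} there are two cases.

Suppose that $Y\subsetneq\Sigma$. Then $Y$ is the cone over a subvariety $\Gamma\subset S$
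which is a point or an irreducible curve. Over a general point $\mu$ of $f(\Gamma)$, the
equivariant sheaf $\widehat{\mathcal P}$ is, up to a shift, a sum of constant sheaves on the
lines of $E_\mu^*$ given by the points of $\Gamma\cap f^{-1}(\mu)$. By \eqref{fourier1},
$\mathcal P$ is supported over $\mu$ on the annihilators of these lines. So $Z$ is the set of
vectors with a zero on $\Gamma$. The bound on the codimension shows that $\Gamma$ is a curve,
and $Z=Z_\Gamma$.

Suppose that $\Sigma\subseteq Y$. Then the support of $\widehat{\mathcal P}$ dominates $\PP^2$,
and hence so does $Z$. By \eqref{lem.divisor}, $Z$ is not a divisor. Assume that $Z=E$. Again
by \eqref{lem.divisor}, there is a dense open $U\subseteq\PP^2$ such that the generic local
system of $\mathcal P$ is unramified in codimension one on $E|_U$. It therefore extends to
$E|_U$, and is constant on the fibres. Then $\widehat{\mathcal P}$ is supported on the zero
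section over $U$, contrary to $\Sigma\subseteq Y$. So $Z$ has codimension two.
\end{proof}

\subsection{Divisors with vanishing Mumford invariants}

\begin{prop}\label{prop.packets}
Let $z$ be a divisor of degree zero on the generic curve $C$. Assume that
$\delta_\omega(z)=0$ in $\Omega^2_{\Omega/\C}$ for all $\omega\in W$. Then the class of $z$ in
$\bPic(C)$ is represented by a $\Q$-divisor supported on packets of finitely many admissible
cones.
\end{prop}
\begin{proof}
Let $\Pi\subseteq\bPic(C)$ be the span of the points of all packets, and let $M$ be the span of
the conjugates of $z$. Then $\Pi$ is $\Gal$-stable and $M$ satisfies \ref{setting}(1). It
suffices to show that every irreducible $\Lambda\subseteq M_\C$ contains a non-zero vector whose
class lies in $\Pi\otimes\C$. This holds by \eqref{lem.pic} if $\Lambda$ is trivial, and by
\eqref{lem.kernel} if \eqref{eq.ext} splits. So we may assume all of \eqref{setting}.

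Let $\mathcal P$ and $Z$ be as in \eqref{sheafP}. By \eqref{prop.admissible}, $Z$ is admissible.
Write $\mathcal P=IC(\mathcal L)$, where $\mathcal L$ is an irreducible local system on a smooth
dense open cone $Z^\circ\subseteq Z$. Over a small dense open subset of $V^\circ$, the projection
$p:T=\ev^{-1}(Z^\circ)\to V$ is finite \'etale, and $\Psi(\mathcal P)$ is a shift of
$p_*\ev^*\mathcal L$. The composition factors of this local system are $\Lambda^\vee$ and trivial
ones.

The local system $\ev^*\mathcal L$ is irreducible on every dense open subset of $T$, because $T$ is
an affine bundle over $Z^\circ$. It is also a quotient of $p^*p_*\ev^*\mathcal L$, whose composition
factors have finite monodromy. Hence $\mathcal L$ has finite monodromy. Let $Z'\to Z^\circ$ be a
connected finite Galois cover which trivializes $\mathcal L$, and put $T'=T\times_{Z^\circ}Z'$. Then
$\Lambda^\vee$ occurs in the permutation representation of the cover $T'\to V$. So $\Lambda$ contains
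a non-zero vector which is a complex linear combination of divisors defined over $\C(T')$.

Let $K'=\C(Z')$. The generic point of $Z'$ gives $\mu\in\PP^2(K')$ and $v\in E_\mu$, and $\C(T')$ is
the function field of the affine space
\[
\mathbb A=\{s\in V_{K'}: s(\mu)=v\}.
\]
By \ref{lem.jets}(1), we may apply \eqref{lem.pic} with $F=f^{-1}(\mu)$. It shows that, modulo line
bundles from $S$, every divisor defined over $\C(T')$ is linearly equivalent to one supported on
$C\cap f^{-1}(\mu)$. This set is empty or underlies a packet of $Z$. By the last paragraph of
\eqref{generic}, the resulting equality of classes already holds in $\bPic(C)\otimes\C$. So the class of
our vector lies in $\Pi\otimes\C$.
\end{proof}

\end{document}
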